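\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\DeclareMathOperator{\cumul}{cumul}

\title{Sharp computational barriers for sparse regression and group testing, and cumulants of weakly dependent columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known noise-tolerant efficient algorithms need $2k\log(n/k)$ Gaussian measurements to locate a $k$-sparse binary vector of $\R^n$. In the standard random designs for group testing, they need $k\log(n/k)/\log^22$ tests to locate $k$ infected individuals among $n$. Exhaustive search needs fewer in both cases. Low-degree evidence for these two gaps has so far come from detection problems, which become easy strictly earlier, and it disappears when $k$ is a large power of $n$. We prove that both values are the exact low-degree thresholds for recovery, for $k=n^{\theta+o(1)}$ and every $\theta\in(0,1)$. Below them, no polynomial of degree $n^{\eta}$, for an explicit $\eta>0$, asymptotically improves on the zero estimator. The proof conditions on the response, which makes the active columns of the design weakly dependent. It then bounds their cumulants by adapting a technique that Even, Giraud and Verzelen developed for random permutations.
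\end{abstract}

\section{Introduction}

Sparse linear regression and group testing have a common form. A uniformly random set $S\subset[n]$ of $k$ active variables is hidden, and each variable $i$ comes with a random column $X_i$ of length $m$. We observe all the columns, together with a response $y$ built from the active ones. The response is their noisy sum in regression, and their coordinatewise maximum in group testing. In both problems, scoring each column separately against $y$ recovers most of $S$ once $m$ exceeds an explicit threshold. Exhaustive search succeeds below this threshold, and it is a long-standing question whether efficient procedures can follow it there.

The low-degree (LD) framework~\cite{Hop18,KWB19,Wei25} studies such questions by proving lower bounds against polynomials of small degree, a class which captures many of the known algorithms. It was first applied to detection. A detection lower bound cannot reach the recovery threshold when detection is the easier task, and this is the case in both problems. Schramm and Wein~\cite{SW22} introduced LD lower bounds for estimation, expressed through cumulants of the signal. Their approach has been sharpened in~\cite{SW25}. Recent work on recovery covers planted hypergraphs and tensors~\cite{FS26}, general planted subgraphs~\cite{Hul26}, clustering~\cite{CV26}, and several models treated by algorithmic contiguity~\cite{Li26}.

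We work with a class that is larger than polynomials. Let $\cF_D$ be the set of functions
\[
f=\sum_{I\subset[n],\ |I|\le D}f_I\big(y,(X_i)_{i\in I}\big),
\]
where each summand is square-integrable. These are the functions of coordinate degree at most $D$ in the columns (see~\cite{Kun25}), with no restriction on how they use $y$. The class contains all polynomials of degree at most $D$ in $(X,y)$. It also contains the polynomials computed after any preprocessing of each column that uses only this column and $y$. With $x_i=\1\{i\in S\}$, we set
\begin{equation}\label{eq:mmse}
\MMSE_{\le D}:=\frac1k\ \inf_{f_1,\dots,f_n\in\cF_D}\ \sum_{i=1}^n\E\big[(f_i-x_i)^2\big].
\end{equation}
The zero estimator shows that $\MMSE_{\le D}\le1$.

The bounds of~\cite{SW22} need a signal corrupted by independent noise, and our models are not of this form. They come closer to it after conditioning on $y$. The inactive columns are then still i.i.d., and they hide the active ones. The price is that the active columns are now tied together by $k$-wise constraints: they must add up to $y$, or cover the positive tests. Even, Giraud and Verzelen~\cite{EGV25} met a similar obstacle for latent permutations. Building on F\'eray~\cite{Fer18}, they view the mixed moments as power series in a small parameter. Approximate factorization of the moments forces the cumulants to vanish to high order in this parameter, and they turn this into a non-asymptotic bound. This idea is the basis of our proofs.

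\medskip
\noindent{\bf Our main contributions}\smallskip

1- We determine the LD recovery threshold of sparse linear regression, including its constant, for every polynomial sparsity and every noise level.\smallskip

2- We do the same for group testing, for a family of designs which includes the Bernoulli and constant-column designs.\smallskip

3- We give a cumulant lower bound for finding weakly dependent variables hidden among i.i.d.\ ones, and we extend the cumulant estimate of~\cite{EGV25} from products of falling factorials to oscillatory integrals and pair interactions.

\medskip
\noindent{\bf Sparse linear regression.}
Let $k=n^{\theta+o(1)}$ and $m\sim c\,k\log(n/k)$, and suppose for now that the noise variance is $o(k)$. Exhaustive search then succeeds for every $c>0$; see~\cite{RXZ19} for the statistical threshold. Thresholding the correlations succeeds for $c>2$, and the same constant governs $\ell_1$ minimization~\cite{DT09}. Gamarnik and Zadik~\cite{GZ22} gave evidence of hardness for small $c$ through the overlap gap property. The closest result to ours is due to Bandeira, El Alaoui, Hopkins, Schramm, Wein and Zadik~\cite{BEH22}; see also~\cite{AV23}. They found the LD threshold for detection,
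\[
c_{\rm det}(\theta)=\frac{2(1-\sqrt\theta)}{1+\sqrt\theta}\ \text{ for }\theta<\tfrac14,\qquad
c_{\rm det}(\theta)=\frac{(1-2\theta)_+}{1-\theta}\ \text{ for }\theta\ge\tfrac14 ,
\]
and deduced evidence that recovery is hard for $c<c_{\rm det}(\theta)$. The range $c_{\rm det}(\theta)<c<2$ was left open. For $\theta\ge1/2$, this range is the whole conjectured hard phase. Theorem~\ref{thm:reg} shows that recovery is LD hard for all $c<2$ and all $\theta$.

\medskip
\noindent{\bf Group testing.}
We refer to~\cite{AJS19} for a survey. In the Bernoulli and constant-column designs, tuned so that half of the tests are positive, approximate recovery is statistically possible for $c>1/\log2$. The best known efficient decoders need $c>1/\log^22$~\cite{SC18,CGH22}. Spatially coupled designs avoid this gap~\cite{CGHL20}. For the Bernoulli design, Iliopoulos and Zadik~\cite{IZ21} predicted that local search would close it, and Lovig and Zadik~\cite{LZ24} later proved lower bounds for Markov chains. The closest result to ours is due to Coja-Oghlan, Gebhard, Hahn-Klimroth, Wein and Zadik~\cite{CGH22}, who found the LD thresholds for detection. In the constant-column design, theirs equals $\big(1-\frac{\theta}{2(1-\theta)}\big)_+/\log^22$, which exceeds the statistical threshold only for $\theta$ below about $0.38$. They left the recovery threshold open. Theorem~\ref{thm:gt} shows that it equals $1/\log^22$, in both designs and for all $\theta$.

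To our knowledge, Theorems~\ref{thm:reg} and~\ref{thm:gt} are the first LD estimation lower bounds that reach the algorithmic thresholds of these two models.

\medskip
\noindent{\bf Limitations and perspectives.}
An LD lower bound concerns a class of estimators, and is only evidence about polynomial time; see~\cite{Wei25} for the caveats. For instance, lattice reduction solves regression when the noise is exponentially small~\cite{ZG18}. We reach degree $n^\eta$ for a small $\eta$, whereas hardness may persist up to degrees close to $k$. We do not treat the critical value of $c$, coefficients of unequal magnitudes, or noisy tests.

\paragraph{Notation and organisation of the manuscript.}
We write $(a)_j=a(a-1)\cdots(a-j+1)$, $w_I=(w_i)_{i\in I}$ and $\ii=\sqrt{-1}$. Logarithms are natural. The parameters $\theta$, $c$ and $\nu$ are fixed, the positive constants $C$ and $c_0$ may depend on them, and $n$ is large. An event holds with high probability (w.h.p.) if its probability tends to one. Given a threshold $c^*>c$, we put
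\begin{equation}\label{eq:eta}
\eta(c^*):=\frac17\min\Big\{\theta,\ (1-\theta)\Big(1-\frac c{c^*}\Big)\Big\}.
\end{equation}
Section~\ref{sec:reg} presents the results on regression, Section~\ref{sec:method} the general method, and Section~\ref{sec:gt} the results on group testing. The proofs are in the appendices.

\section{Sparse linear regression}\label{sec:reg}

\paragraph{Setup:} The columns $X_1,\dots,X_n$ and the noise $\xi$ are i.i.d.\ $\cN(0,I_m)$ and independent of $S$. For an arbitrary sequence $\sigma=\sigma_n\ge0$, we observe the columns and
\[
y=\sum_{i\in S}X_i+\sigma\xi .
\]
We put $s=k+\sigma^2$, and we consider the regime
\begin{equation}\label{eq:regime}
k=n^{\theta+o(1)},\qquad m=(c+o(1))\,s\log(n/k),\qquad\text{with }\theta\in(0,1),\ c>0 .
\end{equation}

\subsection{LD lower bound for sparse linear regression}

The next theorem is proved in Appendix~\ref{app:reg}.

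\begin{thm}\label{thm:reg}
In the regime~\eqref{eq:regime}, if $c<2$ and $D\le n^{\eta(2)}$, then $\MMSE_{\le D}=1-o(1)$.
\end{thm}

The same bound holds when the nonzero coefficients carry independent uniform signs. Indeed, we may draw a sign for every variable, reveal all the signs, and absorb them in the columns.

\subsection{Matching the LD lower bound with thresholding}

The following facts are essentially known~\cite{BEH22,RXZ19}. Appendix~\ref{app:upper} proves them in the form needed here.

\begin{prop}\label{prop:regupper}
In the regime~\eqref{eq:regime}:
\begin{enumerate}
\item If $c>2$, then $\MMSE_{\le1}=o(1)$, and this is achieved with $O(nm)$ operations.
\item If $\sigma^2=o(k)$, then for every $c>0$ the least squares estimator $\hat S$ over $k$-subsets satisfies $\E|\hat S\triangle S|=o(k)$.
\end{enumerate}
\end{prop}

Hence, for $1\le D\le n^{o(1)}$, the limit of $\MMSE_{\le D}$ jumps from $1$ to $0$ at $m=2(k+\sigma^2)\log(n/k)$. When $\sigma^2=o(k)$, recovery is statistically possible and LD hard on the whole interval $0<c<2$.

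\section{Bounding cumulants of weakly dependent columns}\label{sec:method}

For a function $F$ on the subsets of $[r]$ with $F(\emptyset)=1$, we define
\[
\cumul(F):=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}F(I),
\]
where $\pi$ runs over the partitions of $[r]$. We use three classical algebraic facts.
\begin{itemize}
\item[(C1)] $F([r])=\sum_{J\ni1}\cumul(F|_J)\,F([r]\setminus J)$, where $F|_J$ is the restriction to subsets of $J$.
\item[(C2)] $\cumul(F)=0$ if $F(I)=F(I\cap A)F(I\setminus A)$ for all $I$, for some $\emptyset\ne A\subsetneq[r]$.
\item[(C3)] Multiplying each $F(I)$ by $\prod_{i\in I}a_i$ multiplies $\cumul(F)$ by $\prod_{i\le r}a_i$.
\end{itemize}

\subsection{From the LD error to cumulants}

\begin{definition}\label{def:hidden}
In a \emph{hidden subset model}, $S$ is a uniform $K$-subset of $[N]$ and we observe $Y_1,\dots,Y_N$. Given $S$, the variables $(Y_i)_{i\notin S}$ are i.i.d.\ with law $\q$ and independent of $(Y_i)_{i\in S}$. The latter have an exchangeable law that does not depend on $S$. We write $\mu_r$ for the density of its $r$-dimensional marginal with respect to $\q^{\otimes r}$, with $\mu_0=1$, and we set
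\[
\kappa_r(w_1,\dots,w_r):=\cumul\Big(I\mapsto(K)_{|I|}\,\mu_{|I|}(w_I)\Big).
\]
\end{definition}

The $\kappa_r$ are the factorial cumulant densities of the point process of active variables. We write $\|\kappa_r\|$ for their norm in $L^2(\q^{\otimes r})$.

\begin{prop}\label{prop:dual}
Let $D+1\le\min(K,N-K)$, and suppose that $\mu_r$ exists for $r\le D+1$. If each $f_i$ is a sum of square-integrable functions of at most $D$ of the $Y_j$, then
\[
\sum_{i=1}^N\E\big[(f_i-x_i)^2\big]\ \ge\ K-\sum_{r=1}^{D+1}\frac{\|\kappa_r\|^2}{(r-1)!\,(N-K)_r}.
\]
\end{prop}

This is a counterpart of the cumulant bound of~\cite{SW22}. We prove it with a dual certificate, in the manner of~\cite{SW25}.

\subsection{Core bound on cumulants}

Fix a partition of $[r]$ into $\ell$ \emph{groups}. Indices in the same group may interact strongly, and distinct groups interact weakly. Let $\cR_a$ be the linear span of the functions of $I\subset[r]$ that depend only on the intersection of $I$ with some union of at most $a$ groups. Thus $\cR_0$ consists of the constants, $\cR_a\cR_{a'}\subset\cR_{a+a'}$, and $\cR_a$ contains all functions when $a\ge\ell$. The function $I\mapsto|I|$ belongs to $\cR_1$.

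Let $\cA$ be the set of power series $\sum_{a\ge0}z^aP_a(I)$ with $P_a\in\cR_a$ for all $a$. It is an algebra, and it is stable under composition with a function that is analytic at the constant term.

\begin{definition}
A family $F_z(I)$, analytic in $z$ near $0$, is \emph{quasi-factorized} if $F_z=\exp(\Phi_z)$ near $0$, where $\Phi_z$ is analytic, $\Phi_z(\emptyset)=0$ and $z\Phi_z\in\cA$.
\end{definition}

In words, the terms of order $z^a$ in $\log F_z$ couple at most $a+1$ groups. A product of quasi-factorized families is quasi-factorized. So is any $F_z\in\cA$ with $F_0\equiv1$ and $F_z(\emptyset)=1$. Another example is
\begin{equation}\label{eq:falling}
U_z(I):=\prod_{j=0}^{|I|-1}\Big(1-\frac{zj}K\Big),\qquad\text{for which}\quad U_1(I)=\frac{(K)_{|I|}}{K^{|I|}},
\end{equation}
because $\sum_{j<|I|}j^a$ is a polynomial of degree $a+1$ in $|I|$.

\begin{lem}\label{lem:core}
Let $R\ge1$. Let $F_z$ be quasi-factorized and analytic on the disc $|z|\le R$, with $|F_z(I)|\le\prod_{i\in I}\beta_i$ on this disc for all $I$. Then
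\[
|\cumul(F_1)|\le r^r\,R^{-(\ell-1)}\prod_{i=1}^r\beta_i .
\]
\end{lem}

This is the scheme of Lemma~3.1 of~\cite{EGV25}, with the vanishing order coming from F\'eray's quasi-factorization principle~\cite{Fer18}. Their lemma treats moments which are products of falling factorials, and bounds the series coefficient by coefficient. We use the maximum principle instead, so that no explicit expansion is needed. Our moments contain Fourier integrals, which the next lemma puts in the required form.

\begin{lem}\label{lem:mix}
Let $R,M\ge1$. Suppose that $H(\emptyset)=1$ and that
\[
H(I)=\int G_1(I,\phi)\,\tau(d\phi)+\epsilon(I),\qquad|\epsilon(I)|\le R^{-r},
\]
where $\tau$ is a complex measure of total variation at most $M$. Suppose that, for each $\phi$, the family $G_z(\cdot,\phi)$ belongs to $\cA$, satisfies $G_0\equiv1$ and $G_z(\emptyset,\phi)=1$, and is analytic and bounded by $2$ on $|z|\le R$. Then there is a quasi-factorized family $H_z$, analytic and bounded by $6M$ on $|z|\le R$, with $H_1=H$.
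\end{lem}

\subsection{From the two models to Lemma~\ref{lem:core}}

Both lower bounds are proved in four steps.

\paragraph{Step 1: Conditioning.} We give the estimator the set $B\subset S$ of active variables whose column is atypical, together with these columns. We also condition on the response. What remains is a hidden subset model with $K=k':=k-|B|$ and $N-K=n-k$. The set $B$ has size $o(k)$, but removing it is necessary. Without this step, rare columns would dominate $\|\kappa_1\|$, and in regression we would only reach $c<1$. Rare events are conditioned away for a similar reason in~\cite{BEH22,CGH22}.

\paragraph{Step 2: Computing the moments.} The density $\mu_r$ is a product of one-column likelihood ratios and a correction which couples the columns. We write the non-explicit part of this correction as a one-dimensional Fourier integral, a classical device for conditioned sums~\cite{Hol79}.

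\paragraph{Step 3: Deformation.} We insert a parameter $z$ in the correction. This gives a quasi-factorized family, which is well controlled on the disc of radius
\begin{equation}\label{eq:R}
R:=\frac{\sqrt k}{r^2\log^2n}.
\end{equation}
We have $R\ge1$ for $r\le D+1$, since $D\le n^{\theta/7}$.

\paragraph{Step 4: Integration.} We apply Lemma~\ref{lem:core} pointwise and integrate its square. Each column after the first gains a factor close to $1/k$, and this leads to the hypothesis of the following lemma.

\begin{lem}\label{lem:sum}
Let $k=n^{\theta+o(1)}$, $c<c^*$ and $D\le n^{\eta(c^*)}$. Consider side information that determines $y$, a set $B\subset S$ and $X_B$, and given which the columns outside $B$ follow a hidden subset model with active set $S\setminus B$. Suppose that, w.h.p., $|B|=o(k)$ and
\begin{equation}\label{eq:goal}
\|\kappa_r\|^2\le k^{r+1}\,(\Lambda r^6)^r\quad\text{for all }r\le D+1,\qquad\text{with }\Lambda\le(n/k)^{c/c^*+o(1)} ,
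\end{equation}
where the $o(\cdot)$ terms are deterministic. Then $\MMSE_{\le D}=1-o(1)$.
\end{lem}

\section{Group testing}\label{sec:gt}

\paragraph{Setup:} We identify the column $X_i$ with the set of tests in which individual $i$ takes part. The sets $X_1,\dots,X_n\subset[m]$ are i.i.d.\ with law $\q$ and independent of $S$. We observe them together with the set $y=\bigcup_{i\in S}X_i$ of positive tests. We consider the regime
\begin{equation}\label{eq:regimegt}
k=n^{\theta+o(1)},\qquad m=(c+o(1))\,k\log(n/k),\qquad\Delta:=\nu m/k ,
\end{equation}
with $\theta\in(0,1)$ and $c,\nu>0$. We make two assumptions on the design: $X_1$ is uniform given its size, and $|X_1|/\Delta\to1$ in $L^1$. They hold for the Bernoulli design with parameter $(\nu+o(1))/k$. They also hold when each individual picks $\lfloor\Delta\rfloor$ tests, with or without replacement. Let
\[
c^*(\nu):=\frac1{\nu\log\big(1/(1-e^{-\nu})\big)} .
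\]
The minimum of $c^*$ is $1/\log^22$. It is attained at the usual choice $\nu=\log2$.

\begin{thm}\label{thm:gt}
In the regime~\eqref{eq:regimegt}, if $c<c^*(\nu)$ and $D\le n^{\eta(c^*(\nu))}$, then $\MMSE_{\le D}=1-o(1)$.
\end{thm}

The proof is in Appendix~\ref{app:gt}. In~\cite{CGH22}, polynomials are evaluated after discarding the individuals who appear in a negative test. Zeroing out their columns is a column-by-column preprocessing, so the resulting polynomials belong to $\cF_D$. The lower bound is matched by decoding the individuals separately, as in~\cite{SC18}.

\begin{prop}\label{prop:gtupper}
In the regime~\eqref{eq:regimegt}, if $c>c^*(\nu)$, then $\MMSE_{\le1}=o(1)$, and this is achieved with $O(nm)$ operations.
\end{prop}

At $\nu=\log2$, the LD hard phase of the Bernoulli and constant-column designs is therefore the whole interval $1/\log2<c<1/\log^22$, whatever the sparsity. No other choice of $\nu$ lowers the LD threshold.

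\begin{thebibliography}{CGHL20}\small
\bibitem[AJS19]{AJS19} M. Aldridge, O. Johnson and J. Scarlett. Group testing: an information theory perspective. \emph{Found. Trends Commun. Inf. Theory}, 2019.
\bibitem[AV23]{AV23} G. Arpino and R. Venkataramanan. Statistical-computational tradeoffs in mixed sparse linear regression. \emph{COLT}, 2023.
\bibitem[BEH+22]{BEH22} A. Bandeira, A. El Alaoui, S. Hopkins, T. Schramm, A. Wein and I. Zadik. The Franz--Parisi criterion and computational trade-offs in high dimensional statistics. \emph{NeurIPS}, 2022.
\bibitem[CGH+22]{CGH22} A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, A. Wein and I. Zadik. Statistical and computational phase transitions in group testing. \emph{COLT}, 2022.
\bibitem[CGHL20]{CGHL20} A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth and P. Loick. Optimal group testing. \emph{COLT}, 2020.
\bibitem[CV26]{CV26} A. Carpentier and N. Verzelen. Low-degree polynomials lower bounds for clustering in small dimension. arXiv:2610.37272, 2026.
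\bibitem[DT09]{DT09} D. Donoho and J. Tanner. Counting faces of randomly projected polytopes when the projection radically lowers dimension. \emph{J. Amer. Math. Soc.}, 2009.
\bibitem[EGV25]{EGV25} B. Even, C. Giraud and N. Verzelen. Computational barriers for permutation-based problems, and cumulants of weakly dependent random variables. arXiv preprint, July 2025.
\bibitem[F\'er18]{Fer18} V. F\'eray. Weighted dependency graphs. \emph{Electron. J. Probab.}, 2018.
\bibitem[FS95]{FS95} P. Flajolet and R. Sedgewick. Mellin transforms and asymptotics: finite differences and Rice's integrals. \emph{Theoret. Comput. Sci.}, 1995.
\bibitem[FS26]{FS26} D. Fu and Y. Sohn. Low-degree estimation thresholds in planted hypergraphs and tensor PCA. arXiv:2605.30113, 2026.
\bibitem[GZ22]{GZ22} D. Gamarnik and I. Zadik. Sparse high-dimensional linear regression. Estimating squared error and a phase transition. \emph{Ann. Statist.}, 2022.
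\bibitem[Hol79]{Hol79} L. Holst. Two conditional limit theorems with applications. \emph{Ann. Statist.}, 1979.
\bibitem[Hop18]{Hop18} S. Hopkins. \emph{Statistical inference and the sum of squares method}. PhD thesis, Cornell University, 2018.
\bibitem[Hul26]{Hul26} W. Huleihel. Recovery of planted subgraphs. arXiv:2607.00897, 2026.
\bibitem[IZ21]{IZ21} F. Iliopoulos and I. Zadik. Group testing and local search: is there a computational-statistical gap? \emph{COLT}, 2021.
\bibitem[Kun25]{Kun25} D. Kunisky. Low coordinate degree algorithms I: universality of computational thresholds for hypothesis testing. \emph{Ann. Statist.}, 2025.
\bibitem[KWB19]{KWB19} D. Kunisky, A. Wein and A. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv preprint, 2019.
\bibitem[Li26]{Li26} Z. Li. Algorithmic contiguity from low-degree heuristic II: predicting detection-recovery gaps. arXiv:2604.17410, 2026.
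\bibitem[LZ24]{LZ24} M. Lovig and I. Zadik. On the MCMC performance in Bernoulli group testing and the random max-set cover problem. arXiv preprint, 2024.
\bibitem[RXZ19]{RXZ19} G. Reeves, J. Xu and I. Zadik. The all-or-nothing phenomenon in sparse linear regression. \emph{COLT}, 2019.
\bibitem[SC18]{SC18} J. Scarlett and V. Cevher. Near-optimal noisy group testing via separate decoding of items. \emph{IEEE J. Sel. Top. Signal Process.}, 2018.
\bibitem[SW22]{SW22} T. Schramm and A. Wein. Computational barriers to estimation from low-degree polynomials. \emph{Ann. Statist.}, 2022.
\bibitem[SW25]{SW25} Y. Sohn and A. Wein. Sharp phase transitions in estimation with low-degree polynomials. \emph{STOC}, 2025.
\bibitem[Wei25]{Wei25} A. Wein. Computational complexity of statistics: new insights from low-degree polynomials. arXiv:2506.10748, 2025.
\bibitem[ZG18]{ZG18} I. Zadik and D. Gamarnik. High dimensional linear regression using lattice basis reduction. \emph{NeurIPS}, 2018.
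\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:method}}

\subsection{Proof of Proposition~\ref{prop:dual}}

We may assume that all the norms $\|\kappa_r\|$ are finite. By symmetry, it suffices to bound the term $i=1$. For $J\subset[N]\setminus\{1\}$, write $J^+=J\cup\{1\}$. Let $\bar\kappa_J$ be obtained from $\kappa_{|J|+1}(w_{J^+})$ by centering it under $\q$ in each variable $w_j$ with $j\in J$. Centering is an orthogonal projection, so $\|\bar\kappa_J\|\le\|\kappa_{|J|+1}\|$. Define
\[
g:=\sum_{J\subset[N]\setminus\{1\},\ |J|\le D}\frac{\1\{S\cap J^+=\emptyset\}}{(N-K)_{|J|+1}}\ \bar\kappa_J(Y_{J^+}).
\]
We will use the following formula. For disjoint sets $A$ and $A'$ of sizes $a$ and $a'$,
\begin{equation}\label{eq:hyper}
\P(A\subset S,\ A'\cap S=\emptyset)=\frac{(K)_a\,(N-K)_{a'}}{(N)_{a+a'}} .
\end{equation}

\paragraph{The variable $g$ reproduces $x_1$.} Let $I\subset[N]\setminus\{1\}$ with $|I|\le D$. Let $\varphi=\prod_{i\in I^+}\varphi_i(Y_i)$, where the $\varphi_i$ are bounded and $\int\varphi_i\,d\q=0$ for $i\in I$. Put $\varrho(w_A)=(K)_{|A|}\mu_{|A|}(w_A)$.

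Only the event $I^+\subset S$ contributes to $\E[x_1\varphi]$, because an inactive $i\in I$ gives an independent centered factor. Hence
\[
\E[x_1\varphi]=\frac1{(N)_{|I|+1}}\int\varrho(w_{I^+})\prod_{i\in I^+}\varphi_i(w_i)\,\q(dw_i).
\]
Now consider the term $J$ in $\E[g\varphi]$. It vanishes unless $J\subset I$, since $\bar\kappa_J$ is centered in each variable of $J$. If $J\subset I$, only the event $I\setminus J\subset S$ contributes, and we may replace $\bar\kappa_J$ by $\kappa_{|J|+1}$ because the $\varphi_j$, $j\in J$, are centered. By~\eqref{eq:hyper},
\[
\E[g\varphi]=\frac1{(N)_{|I|+1}}\int\sum_{J\subset I}\kappa_{|J|+1}(w_{J^+})\,\varrho(w_{I\setminus J})\prod_{i\in I^+}\varphi_i(w_i)\,\q(dw_i).
\]
The two integrals are equal by (C1).

Any bounded product function of $Y_{I^+}$ is a linear combination of such $\varphi$, with $I$ replaced by its subsets. So $\E[g-x_1\mid Y_{I^+}]=0$ whenever $|I|\le D$. It follows that $\E[x_1f_1]=\E[gf_1]$, and
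\[
\E[(f_1-x_1)^2]=\E[x_1]-2\E[gf_1]+\E[f_1^2]\ge\frac KN-\E[g^2].
\]

\paragraph{The norm of $g$.} Two distinct terms of $g$ are orthogonal. Indeed, some index $j$ occurs in exactly one of them, it is inactive on the event where both are nonzero, and integrating out $Y_j$ gives zero. By~\eqref{eq:hyper} again,
\[
\E[g^2]\le\sum_{r=1}^{D+1}\binom{N-1}{r-1}\frac{\|\kappa_r\|^2}{(N)_r\,(N-K)_r}
=\frac1N\sum_{r=1}^{D+1}\frac{\|\kappa_r\|^2}{(r-1)!\,(N-K)_r}.
\]
Summing over the $N$ indices gives the result. \qed

\subsection{Proof of Lemma~\ref{lem:core}}

We first show that $\cumul(F_z)=O(z^{\ell-1})$ at $z=0$. We may assume that $\ell\ge2$. Write $\Phi_z=\sum_{a\ge0}z^aP_a$ with $P_a\in\cR_{a+1}$. The terms with $a\ge\ell-1$ do not affect the claim, so we drop them.

Write each remaining $P_a$ as a finite sum of functions that depend on at most $a+1$ groups. Since $P_a(\emptyset)=0$, we may subtract constants and assume that each of these functions vanishes at $\emptyset$. List those with $a\ge1$ as $V_1,\dots,V_p$, where $V_j$ comes from $P_{a_j}$ and depends on a set $E_j$ of at most $a_j+1$ groups. Consider the entire function
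\[
\Psi(t_1,\dots,t_p):=\cumul\Big(\exp\Big(P_0+\sum_{j\le p}t_jV_j\Big)\Big).
\]
Let $J\subset[p]$ be such that the hypergraph $(E_j)_{j\in J}$ does not connect the $\ell$ groups. If $t$ is supported on $J$, the family inside the cumulant factorizes along a connected component, so $\Psi(t)=0$ by (C2). Therefore the support $J$ of every monomial of $\Psi$ connects the groups, which forces $\sum_{j\in J}a_j\ge\ell-1$. Substituting $t_j=z^{a_j}$ proves the claim.

The sum $\sum_\pi(|\pi|-1)!$ is at most the number of ordered partitions of $[r]$, which is at most $r^r$. Hence $|\cumul(F_z)|\le r^r\prod_i\beta_i$ on $|z|\le R$. We conclude by applying the maximum principle to $z^{-(\ell-1)}\cumul(F_z)$. \qed

\subsection{Proof of Lemma~\ref{lem:mix}}

Set
\[
H_z(I):=1+\int\big(G_z(I,\phi)-1\big)\,\tau(d\phi)+z^r\big(\epsilon(I)-\epsilon(\emptyset)\big).
\]
The hypothesis at $I=\emptyset$ reads $1=\int d\tau+\epsilon(\emptyset)$, so $H_1=H$. The integral belongs to $\cA$ because each $\cR_a$ is a finite-dimensional vector space. The last term belongs to $\cA$ because $r\ge\ell$. As $H_0\equiv1$ and $H_z(\emptyset)=1$, the family is quasi-factorized. Finally, $|H_z|\le1+3M+2\le6M$ on the disc. \qed

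\subsection{Proof of Lemma~\ref{lem:sum}}

Given the side information, each $f_i\in\cF_D$ is almost surely a sum of square-integrable functions of at most $D$ columns outside $B$. We discard the errors at the indices of $B$ and apply Proposition~\ref{prop:dual}, with $(n-k)_r\ge(n/2)^r$. On the event of the lemma, the conditional squared error is at least
\[
k-|B|-k\sum_{r=1}^{D+1}\Big(\frac{2(D+1)^6\Lambda k}n\Big)^r .
\]
Write $\eta=\eta(c^*)$. By~\eqref{eq:eta}, $\Lambda k/n\le n^{-7\eta+o(1)}$. The ratio of the geometric series is thus at most $n^{-\eta+o(1)}$, and the conditional error is at least $(1-o(1))k$. It remains to take expectations. \qed

\section{Proof of Theorem~\ref{thm:reg}}\label{app:reg}

We verify the hypotheses of Lemma~\ref{lem:sum} with $c^*=2$ and $\q=\cN(0,I_m)$.

\paragraph{Step 1: Conditioning.}
Put
\[
e=y/\|y\|,\qquad h=\|y\|/s,\qquad\omega=(\log n)^{1/4}.
\]
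For $w\in\R^m$, let $\alpha(w)=\langle w,e\rangle-h$, and let $w^\perp$ be the projection of $w$ on $e^\perp$.

The response is independent of $S$ and of the inactive columns. Given $(y,S)$, the vectors $X_i-y/s$, $i\in S$, are centered Gaussian with cross-covariances $(\1_{i=j}-1/s)I_m$. This is the law of i.i.d.\ standard Gaussian vectors $Z_i$ conditioned on $\sum_iZ_i+\sigma\xi'=0$, where $\xi'$ is one more standard Gaussian vector. In particular, the families $(\alpha(X_i))_{i\in S}$ and $(X_i^\perp)_{i\in S}$ are conditionally independent.

The side information is $(y,B,X_B)$, where $B=\{i\in S:|\alpha(X_i)|>\omega\}$. Put
\[
k'=k-|B|,\qquad s'=k'+\sigma^2,\qquad\zeta=-\sum_{i\in B}\alpha(X_i),\qquad b=-\sum_{i\in B}X_i^\perp .
\]
Let $\gamma$ be the standard normal law conditioned on $[-\omega,\omega]$. Given the side information, $S\setminus B$ is a uniform $k'$-subset of $[n]\setminus B$, and its columns have two independent parts:
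\begin{itemize}
\item the $\alpha(X_i)$ are i.i.d.\ with law $\gamma$, conditioned on their sum plus an independent $\cN(0,\sigma^2)$ variable being $\zeta$;
\item the $X_i^\perp$ are i.i.d.\ standard Gaussian in $e^\perp$, conditioned on their sum plus an independent $\cN(0,\sigma^2I_{m-1})$ vector being $b$.
\end{itemize}
This is a hidden subset model.

Let $p_j$ be the density of the sum of $j$ independent variables of law $\gamma$ and an independent $\cN(0,\sigma^2)$ variable. We claim that, w.h.p.,
\begin{equation}\label{eq:goodreg}
\Big|\frac{h^2s}m-1\Big|\le m^{-1/4},\qquad|B|\le\frac k{\log n},\qquad\|b\|\le\frac s2,\qquad p_{k'}(\zeta)\ge\frac1{\sqrt s\log n}.
\end{equation}
The first bound holds because $h^2s$ has the law $\chi^2_m$. The second follows from $\E|B|\le2ke^{-\omega^2/2}=o(k/\log^2n)$. For the third, $B$ depends only on the $\alpha(X_i)$, so that $\E\|b\|^2\le m\,\E|B|=o(s^2)$.

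For the fourth, let $Q$ be the law that $(B,(\alpha(X_i))_{i\in B})$ would have, given $S$, if the $\alpha(X_i)$, $i\in S$, were i.i.d.\ standard normal. By Bayes' formula, on $\{k'\ge k/2\}$ the true law has density $\sqrt{2\pi s}\,p_{k'}(\zeta)$ with respect to $Q$. So the probability that $k'\ge k/2$ and that the fourth bound fails is at most $\sqrt{2\pi}/\log n$.

From now on we assume~\eqref{eq:goodreg}. In particular $s'\ge s/2\ge\|b\|$.

\paragraph{Step 2: Computing the moments.}
Fix $r\le D+1$ and $w_1,\dots,w_r\in\R^m$, and write $\alpha_i=\alpha(w_i)$. Let
\[
L(w):=\frac{e^{h^2/2+h\alpha(w)}\,\1\{|\alpha(w)|\le\omega\}}{\P(|\cN(0,1)|\le\omega)} .
\]
This is the density, with respect to $\q$, of the law under which $\alpha(w)\sim\gamma$ and $w^\perp$ is an independent standard Gaussian vector. By~\eqref{eq:goodreg},
\begin{equation}\label{eq:Lbar}
\int L^2\,d\q\le\bar L:=2e^{h^2/2+h\omega}=(n/k)^{c/2+o(1)} .
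\end{equation}
Write $\mathsf n_v$ for the density of $\cN(0,vI_{m-1})$. By Step~1, for $I\subset[r]$,
\begin{equation}\label{eq:momreg}
(k')_{|I|}\,\mu_{|I|}(w_I)=\prod_{i\in I}k'L(w_i)\ \cdot\ U_1(I)\,H(I)\,H^\perp(I),
\end{equation}
where $U$ is given by~\eqref{eq:falling} with $K=k'$, and
\[
H(I)=\frac{p_{k'-|I|}\big(\zeta-\sum_{i\in I}\alpha_i\big)}{p_{k'}(\zeta)},\qquad
H^\perp(I)=\frac{\mathsf n_{s'-|I|}\big(b-\sum_{i\in I}w_i^\perp\big)}{\mathsf n_{s'}(b)} .
\]
By (C3), $\kappa_r(w)=0$ unless $|\alpha_i|\le\omega$ for all $i$, which we now assume.

Let $\chi$ be the characteristic function of $\gamma$, which is real. The second moment of $\gamma$ lies in $[0.9,1]$ and its fourth moment is at most $3$. Hence $1-\phi^2/2\le\chi(\phi)\le1-\phi^2/4$ for $|\phi|\le1$. Since $\gamma$ tends to $\cN(0,1)$ in total variation, $|\chi(\phi)|\le0.7$ for $|\phi|\ge1$. Also $\int\chi^2\le C$ by Plancherel's formula. For $j\ge k/2$, the function $|\chi(\phi)|^je^{-\sigma^2\phi^2/2}$ is therefore at most $e^{-s\phi^2/8}$ on $[-1,1]$, and its integral over $|\phi|\ge1$ is at most $Ce^{-s/8}$. So, for $0\le a\le1$,
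\begin{equation}\label{eq:tailreg}
\int_{|\phi|\ge a}|\chi(\phi)|^je^{-\sigma^2\phi^2/2}\,d\phi\le\frac C{\sqrt s}\,e^{-sa^2/16}.
\end{equation}
Fourier inversion gives
\begin{equation}\label{eq:fourierreg}
H(I)=\frac1{2\pi p_{k'}(\zeta)}\int_\R e^{\ii\phi\sum_{i\in I}\alpha_i}\,\chi(\phi)^{k'-|I|}\,e^{-\ii\phi\zeta-\sigma^2\phi^2/2}\,d\phi .
\end{equation}

\paragraph{Step 3: Deformation.}
The groups are the singletons, so $\ell=r$. The radius $R$ is given by~\eqref{eq:R}, and $|z|\le R$ throughout. We have $|U_z(I)|\le e^{Rr^2/k'}\le2$.

\emph{The factor $H$.} Let $\phi_0=\sqrt{r/s}\,\log n$, which is $o(1)$. Define
\[
\tau(d\phi)=\frac{\1\{|\phi|\le\phi_0\}}{2\pi p_{k'}(\zeta)}\,\chi(\phi)^{k'}e^{-\ii\phi\zeta-\sigma^2\phi^2/2}\,d\phi,\qquad
G_z(I,\phi)=\prod_{i\in I}\frac{e^{\ii z\phi\alpha_i}}{1+z(\chi(\phi)-1)} .
\]
Then $H=\int G_1\,d\tau+\epsilon$, where $\epsilon(I)$ is the part of~\eqref{eq:fourierreg} with $|\phi|>\phi_0$. By~\eqref{eq:goodreg} and~\eqref{eq:tailreg}, the total variation of $\tau$ is at most $C\log n$, and
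\[
|\epsilon(I)|\le C(\log n)\,e^{-r\log^2n/16}\le R^{-r}.
\]
The series $\log G_z$ has no constant term and its coefficients belong to $\cR_1$, so $G_z\in\cA$. For $|\phi|\le\phi_0$ we have $|\log G_z|\le rR(\phi_0\omega+\phi_0^2)=o(1)$. Lemma~\ref{lem:mix} provides a quasi-factorized family $H_z$ with $H_1=H$ and $|H_z|\le C\log n$.

\emph{The factor $H^\perp$.} Put
\[
\Gamma_{ij}=\langle w_i^\perp,w_j^\perp\rangle-(m-1)\1_{i=j},\qquad\Upsilon(x)=\log(1-x)+\frac x{1-x}.
\]
Note that $|\Upsilon(x)|\le2|x|^2$ for $|x|\le1/2$. Expanding the square in the Gaussian density shows that $H^\perp=\exp(\Phi_1)$, where
\[
\Phi_z(I):=-\frac{m-1}{2z}\,\Upsilon\Big(\frac{z|I|}{s'}\Big)
+\frac1{s'-z|I|}\bigg[\sum_{i\in I}\Big(\langle b,w_i^\perp\rangle-\frac{\|b\|^2}{2s'}\Big)-\frac z2\sum_{i,j\in I}\Gamma_{ij}\bigg].
\]
The algebra $\cA$ contains $z|I|$, the product of $z$ with the single sum, and the product of $z^2$ with the double sum. Hence $z\Phi_z\in\cA$, and $\exp(\Phi_z)$ is quasi-factorized.

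On the disc, $|z||I|\le s'/2$, and the first term of $\Phi_z$ has modulus at most $mRr^2/s'^2=o(1)$. Since $\|b\|\le s'$, we obtain
\[
|\Phi_z(I)|\le\sum_{i\in I}\lambda_i,\qquad\text{where}\quad\lambda_i:=2+\frac2{s'}\,|\langle b,w_i^\perp\rangle|+\frac R{s'}\sum_{j=1}^r|\Gamma_{ij}| .
\]

\paragraph{Step 4: Integration.}
We apply Lemma~\ref{lem:core} to $F_z=U_zH_z\exp(\Phi_z)$, with $\beta_i=C(\log n)e^{\lambda_i}$. Together with~\eqref{eq:momreg} and (C3), this gives
\[
|\kappa_r(w)|\le(Ckr\log n)^r\,R^{-(r-1)}\prod_{i=1}^rL(w_i)\,e^{\lambda_i}.
\]
Let now $w\sim\q^{\otimes r}$. The $\lambda_i$ depend only on the $w_j^\perp$, so they are independent of the $L(w_j)$.

The variables $\langle b,w_i^\perp\rangle/s'$ are independent centered Gaussians of variance at most one. Hence $\E\exp\big(\frac8{s'}\sum_i|\langle b,w_i^\perp\rangle|\big)\le C^r$.

Each $\Gamma_{ij}$ is a sum of $m-1$ independent copies of $Z^2-1$ or of $ZZ'$, with $Z$ and $Z'$ independent standard normal. So $\E e^{t|\Gamma_{ij}|}\le2e^{2mt^2}$ for $0\le t\le1/4$. We take $t=4Rr^2/s'$, for which $mt^2=O(\log^{-3}n)$. By convexity,
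\[
\E\exp\Big(\frac{4R}{s'}\sum_{i,j}|\Gamma_{ij}|\Big)\le\max_{i,j}\,\E e^{t|\Gamma_{ij}|}\le4 .
\]
The Cauchy--Schwarz inequality now gives $\E\prod_ie^{2\lambda_i}\le C^r$. With~\eqref{eq:Lbar} and~\eqref{eq:R}, we conclude that
\[
\|\kappa_r\|^2\le(Ckr\log n)^{2r}\Big(\frac{r^4\log^4n}k\Big)^{r-1}\bar L^r\le k^{r+1}\big(C\bar L\,r^6\log^6n\big)^r .
\]
This is~\eqref{eq:goal} with $c^*=2$, and Lemma~\ref{lem:sum} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:gt}}\label{app:gt}

We verify the hypotheses of Lemma~\ref{lem:sum} with $c^*=c^*(\nu)$. Recall that $\Delta\asymp\log n$ and $m\asymp k\log n$.

\paragraph{Step 1: Conditioning.}
Choose $\delta=\delta_n\to0$ such that $\P\big(\big||X_1|/\Delta-1\big|>\delta\big)\le\delta^2$. Call a set of tests \emph{typical} if its size lies in $[(1-\delta)\Delta,(1+\delta)\Delta]$. Let $\q'$ be the law $\q$ conditioned on being typical, so that $d\q'/d\q\le2$.

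Let $B$ be the set of infected individuals whose column is not typical, and put
\[
k'=k-|B|,\qquad T=\bigcup_{i\in S\setminus B}X_i,\qquad t=|T| .
\]
The side information is $(B,X_B,T)$, and it determines $y$. Given it, $S\setminus B$ is a uniform $k'$-subset of $[n]\setminus B$, and its columns are i.i.d.\ with law $\q'$ conditioned on their union being $T$. This is a hidden subset model.

Let $p(\cdot)$ be the probability mass function of $t$ given $B$. We claim that, w.h.p.,
\begin{equation}\label{eq:goodgt}
|B|\le\delta k,\qquad t=(1-e^{-\nu}+o(1))\,m,\qquad p(t)\ge\frac1{\sqrt k\log^3n}.
\end{equation}
The first bound is Markov's inequality. Given such a $B$, a test lies outside $T$ with probability $(1-(1+o(1))\nu/k)^{k'}=e^{-\nu}+o(1)$. Moreover $\mathrm{Var}(t\mid B)\le4k\Delta^2$ by the Efron--Stein inequality. So w.h.p.\ $t$ is within $\sqrt k\log^2n$ of its conditional mean, which gives the second bound. The values in this window that violate the third bound have total mass $O(1/\log n)$. From now on we assume~\eqref{eq:goodgt}.

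\paragraph{Step 2: Computing the moments.}
Fix $r\le D+1$ and sets $w_1,\dots,w_r$. The density $\mu_{|I|}(w_I)$ vanishes if some $w_i$, $i\in I$, is atypical or not contained in $T$. In that case every product in the definition of $\kappa_r(w)$ vanishes. So we assume that all the $w_i$ are typical subsets of $T$. We put $u(I)=|\bigcup_{i\in I}w_i|$. Then $u(I)\le2r\Delta=o(\sqrt m)$.

Let $W,W_1,W_2,\dots$ be i.i.d.\ with law $\q'$, and define the polynomial
\[
\psi(v):=\E\big[(v)_{|W|}/(m)_{|W|}\big].
\]
For a set $A\subset[m]$, we have $\P(W\subset A)=\psi(|A|)$. Let $V\subset T$ have size $u$. Inclusion--exclusion and the residue theorem give the N\"orlund--Rice formula (see~\cite{FS95})
\[
\P(V\cup W_1\cup\dots\cup W_j=T)=\sum_{a=u}^t(-1)^{t-a}\binom{t-u}{a-u}\psi(a)^j
=\frac{(t-u)!}{2\pi\ii}\oint_{|v|=m}\frac{\psi(v)^j\,dv}{\prod_{a=u}^t(v-a)} .
\]
Put $v=me^{\ii\phi}$ and
\[
\Theta(\phi):=\frac m{2\pi(m-t)}\prod_{a=1}^t\frac{m-a}{v-a}.
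\]
The formula becomes
\[
\binom mt\,\P(V\cup W_1\cup\dots\cup W_j=T)=\int_{-\pi}^\pi\frac{(v)_u}{(t)_u}\,\psi(v)^j\,\Theta(\phi)\,d\phi .
\]
For $V=\emptyset$ and $j=k'$, the left side equals $p(t)$ by symmetry. Hence, by Bayes' formula,
\begin{equation}\label{eq:momgt}
(k')_{|I|}\,\mu_{|I|}(w_I)=\prod_{i\in I}k'\frac{d\q'}{d\q}(w_i)\ \cdot\ U_1(I)\,\Big(\frac mt\Big)^{u(I)}H(I),
\end{equation}
where $U$ is given by~\eqref{eq:falling} with $K=k'$, and
\begin{equation}\label{eq:fouriergt}
H(I)=\frac1{p(t)}\int_{-\pi}^\pi\ \prod_{a=0}^{u(I)-1}\frac{e^{\ii\phi}-a/m}{1-a/t}\ \psi(v)^{k'-|I|}\,\Theta(\phi)\,d\phi .
\end{equation}
In particular $H(\emptyset)=1$.

We bound the integrand with the identity
\[
|v-a|^2=(m-a)^2+2ma(1-\cos\phi).
\]
It gives $|v-a|^2/(m-a)^2\ge1+2a(1-\cos\phi)/m$ for $1\le a\le t$. Since $t\asymp m\asymp m-t$, we get $|\Theta(\phi)|\le Ce^{-2c_0m\phi^2}$.

For $a\le m/2$, it gives $|v-a|\le(m-a)e^{2a\phi^2/m}$, so $|(v)_u|\le(m)_u\,e^{u^2\phi^2/m}$ when $u\le m/2$. Hence the product over $a$ in~\eqref{eq:fouriergt} is bounded by a constant. Also, for $0\le j\le k$,
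\[
|\psi(v)|^j\le e^{4k\Delta^2\phi^2/m}\le e^{C\phi^2\log n}.
\]
Altogether, for every $I$, the integrand of~\eqref{eq:fouriergt} has modulus at most $Ce^{-c_0m\phi^2}$.

\paragraph{Step 3: Deformation.}
Join $i$ and $j$ when $w_i\cap w_j\ne\emptyset$, and take as groups the $\ell=\ell(w)$ connected components of this graph. Sets in distinct groups are disjoint, so $u\in\cR_1$. The family $(m/t)^{u(I)}$, constant in $z$, is therefore quasi-factorized.

Let $\phi_0=\sqrt{r/m}\,\log n$, and define
\[
\tau(d\phi)=\frac{\1\{|\phi|\le\phi_0\}}{p(t)}\,\psi(v)^{k'}\Theta(\phi)\,d\phi,
\]
\[
G_z(I,\phi)=\big(1+z(\psi(v)-1)\big)^{-|I|}\prod_{a=0}^{u(I)-1}\frac{1+z(e^{\ii\phi}-1)-z^2a/m}{1-z^2a/t} .
\]
Then $H=\int G_1\,d\tau+\epsilon$, where $\epsilon(I)$ is the part of~\eqref{eq:fouriergt} with $|\phi|>\phi_0$. By Step~2 and~\eqref{eq:goodgt}, the total variation of $\tau$ is at most $C\log^3n$, and
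\[
|\epsilon(I)|\le C(\log^3n)\,e^{-c_0r\log^2n}\le R^{-r}.
\]

Each term in the expansion of $\log G_z$ is a multiple of $z^j|I|$ with $j\ge1$, or of $z^j\sum_{a<u(I)}a^d$ with $j\ge\max(1,2d)$. The last sum is a polynomial of degree $d+1\le j$ in $u(I)$. So $G_z\in\cA$.

For $|\phi|\le\phi_0$, the ratio $(v)_{|W|}/(m)_{|W|}$ is a product of at most $2\Delta$ factors, each within $2\phi_0$ of $1$. Thus $|\psi(v)-1|\le C\Delta\phi_0$. For $|z|\le R$, with $R$ given by~\eqref{eq:R}, it follows that
\[
|\log G_z|\le C\big(r\Delta R\phi_0+r^2\Delta^2R^2/m\big)=O\big(1/\sqrt{\log n}\big).
\]
Lemma~\ref{lem:mix} provides a quasi-factorized family $H_z$ with $H_1=H$ and $|H_z|\le C\log^3n$ on the disc.

\paragraph{Step 4: Integration.}
We apply Lemma~\ref{lem:core} to $F_z=U_z\,(m/t)^uH_z$. Since $|U_z|\le2$ and $u(I)\le\sum_{i\in I}|w_i|$, we may take $\beta_i=C(\log^3n)(m/t)^{|w_i|}$. With~\eqref{eq:momgt} and (C3), we get, for all $w$,
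\[
|\kappa_r(w)|\le(Ckr\log^3n)^r\,R^{-(\ell(w)-1)}\prod_{i=1}^rL(w_i),
\]
where $L(w):=(m/t)^{|w|}\,\1\{w\text{ is a typical subset of }T\}$. By~\eqref{eq:goodgt},
\[
L\le\bar L:=(m/t)^{(1+\delta)\Delta}=(n/k)^{c/c^*(\nu)+o(1)} .
\]
Under $\q$, a set of size $j$ lies in $T$ with probability $(t)_j/(m)_j\le(t/m)^j$, and it is then uniform among the $j$-subsets of $T$. Therefore
\[
\int R^{-2(\ell(w)-1)}\prod_iL(w_i)^2\,d\q^{\otimes r}\ \le\ \bar L^r\,\max\,\E\big[R^{-2(\ell-1)}\big].
\]
Here the maximum is over sizes at most $2\Delta$, and the expectation is over independent uniform subsets of $T$ with these sizes.

If $\ell=r-j$, the intersection graph contains a forest with $j$ edges. There are at most $r^{2j}$ such forests on $[r]$. Removing leaves one at a time shows that each of them is present with probability at most $(4\Delta^2/t)^j$. Since $4r^2\Delta^2/t\le R^{-2}$,
\[
\E\big[R^{-2(\ell-1)}\big]\le\sum_{j=0}^{r-1}\Big(\frac{4r^2\Delta^2}t\Big)^jR^{-2(r-1-j)}\le r\,R^{-2(r-1)} .
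\]
We conclude that
\[
\|\kappa_r\|^2\le(Ckr\log^3n)^{2r}\,\bar L^r\,r\Big(\frac{r^4\log^4n}k\Big)^{r-1}\le k^{r+1}\big(C\bar L\,r^6\log^{10}n\big)^r .
\]
This is~\eqref{eq:goal}, and Lemma~\ref{lem:sum} completes the proof. \qed

\section{Remaining proofs}\label{app:upper}

\begin{proof}[Proof of Proposition~\ref{prop:regupper}]
For the first point, we use the notation of Appendix~\ref{app:reg} and set
\[
\hat x_i=\1\{h^2\ge(1-m^{-1/4})m/s\}\ \1\{\langle X_i,e\rangle\ge h-\omega\}\ \in\cF_1 .
\]
The first indicator equals one w.h.p. For $i\in S$, the variable $\langle X_i,e\rangle-h$ is centered Gaussian with variance at most one. So $o(k)$ active variables are missed on average. For $i\notin S$, the variable $\langle X_i,e\rangle$ is standard normal given $y$. The expected number of false positives is thus at most $n(n/k)^{-c/2+o(1)}=o(k)$.

For the second point, let $S'$ be a $k$-subset with $|S'\setminus S|=j\ge1$. The vector $d=\sum_{i\in S}X_i-\sum_{i\in S'}X_i$ has law $\cN(0,2jI_m)$. The probability that $S'$ fits $y$ at least as well as $S$ is
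\[
\P(\|d+\sigma\xi\|\le\|\sigma\xi\|)\le\E\,e^{-\|d\|^2/(8\sigma^2)}=\Big(1+\frac j{2\sigma^2}\Big)^{-m/2},
\]
and it is zero if $\sigma=0$. Fix $\varepsilon>0$. For $j\ge\varepsilon k$, we have $j/\sigma^2\to\infty$. A union bound over at most $\exp(k+k\log(n/k))$ sets shows that $|\hat S\setminus S|<\varepsilon k$ w.h.p. Since $|\hat S\triangle S|\le2k$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gtupper}]
We use the notation of Appendix~\ref{app:gt}. Since $c>c^*(\nu)$, we can fix $\rho\in(1-e^{-\nu},1)$ with $c\nu\log(1/\rho)>1$. Set
\[
\hat x_i=\1\{|y|\le\rho m\}\ \1\{X_i\text{ is typical and }X_i\subset y\}\ \in\cF_1 .
\]
We have $|y|\le t+\sum_{i\in B}|X_i|$. The last sum has mean $o(k\Delta)=o(m)$, because $|X_1|/\Delta\to1$ in $L^1$. By~\eqref{eq:goodgt}, the first indicator equals one w.h.p. So $o(k)$ infected individuals are missed on average. A healthy individual is selected with probability at most $\rho^{(1-\delta)\Delta}$, which is $o(k/n)$ by the choice of $\rho$.
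\end{proof}

\end{document}
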